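\documentclass[leqno]{amsart}
\usepackage{amssymb,tikz-cd}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Mack}{\mathbf{Mack}}
\newcommand{\Green}{\mathbf{Green}}
\newcommand{\Aeff}{A^{\mathit{eff}}}
\newcommand{\op}{\mathit{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Backward morphisms and the tensor product of spectral Mackey functors}
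\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick, Glasman, and Shah proved that the effective Burnside $\infty$-category of a left complete disjunctive triple is symmetric promonoidal, and that Mackey functors on it form a symmetric monoidal $\infty$-category whose algebras are the Green functors. We give a short proof of this theorem. One adjunction reduces the assertions about spans to assertions about their backward legs. The tensor product is then a localization of an ordinary Day convolution, and it exists because colimits of presheaves are universal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Summary}

Consider how one multiplies in a Green functor $R$, such as the algebraic $K$-theory of schemes. Given classes $x_i\in R(X_i)$, morphisms $g_i\colon U\to X_i$, and a morphism $t\colon U\to Z$ along which there is a transfer, one forms
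\[
t_\star(g_1^\star x_1\cdots g_n^\star x_n)\in R(Z).
\]
The transfer comes last, and it has a single input. One might therefore hope that every question about how such operations compose can be settled by looking at the restrictions alone. We make this precise and use it to prove the central result of Barwick, Glasman, and Shah \cite[Th.~2.15 and \S3]{BGS}. Write $\Lambda$ for the category of finite sets and partially defined maps; the remaining terms are recalled in the text.

\begin{thm*}[Barwick--Glasman--Shah]
Let $(C,C_\dag,C^\dag)$ be a left complete disjunctive triple, and let $A$ be its effective Burnside $\infty$-category.
\begin{enumerate}
\item Spans with several inputs form an $\infty$-operad $p\colon A^\otimes\to\Lambda$ with underlying $\infty$-category $A$. It is symmetric promonoidal, that is, $p$ is flat. If the triple is cartesian, it is symmetric monoidal.
\item Suppose that $C$ is small and that $E$ is a presentably symmetric monoidal additive $\infty$-category. Then convolution, followed by reflection into Mackey functors, makes $\Mack(C;E)$ symmetric monoidal, and for every $\infty$-operad $O^\otimes$ there is an equivalence
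\[
\Alg_O(\Mack(C;E))\simeq\Green_O(C;E).
\]
\end{enumerate}
\end{thm*}

The difficulty is that $C$ need not have products. Our tool is Lm.~\ref{lem:key}: passing from a span to its backward leg is right adjoint to the inclusion of the backward morphisms. Those morphisms form the cocartesian $\infty$-operad $L^\otimes$ on $(C^\dag)^\op$, and the theorem comes down to three observations.
\begin{itemize}
\item Since $C^\dag$ has an initial object, $L^\otimes\to\Lambda$ is a cartesian fibration. Hence $p$ is flat.
\item If $C^\dag$ has finite products, $L^\otimes\to\Lambda$ is a cocartesian fibration. Hence so is $p$.
\item Colimits of presheaves on $C^\dag$ are universal. Hence Mackey functors are a symmetric monoidal localization of the functors on the envelope of $A^\otimes$.
\end{itemize}
We use no result of \cite{BGS}, no theorem on fibrations between $\infty$-categories of spans, and no theory of promonoidal convolution. Besides the construction and first properties of $\Aeff$, we need only standard material from \cite{HTT,HA}. The epilogue compares the proofs and records the sources of the ideas.

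\subsection*{Warning}
Later authors call an $\infty$-operad promonoidal if it is flat over the \emph{active} morphisms of $\Lambda$. An example of Harpaz, recorded in \cite{Shah}, shows that this is strictly weaker. We keep the definition of \cite{BGS} and prove flatness over all of $\Lambda$.

\section{Spans and their backward parts}

This section concerns an arbitrary adequate triple. We call a functor $P\to Q$ \emph{initial} if $P\times_QQ_{/y}$ is weakly contractible for every $y\in Q$. Left adjoints are initial. An initial functor is a weak homotopy equivalence, and restriction along it affects neither the existence nor the value of limits, absolute or relative \cite[Th.~4.1.3.1, Prs.~4.3.1.7 and 4.3.1.8]{HTT}.

\begin{rec}\label{rec:spans}
An \emph{adequate triple} is an $\infty$-category $D$ with wide subcategories $D_\dag$ and $D^\dag$ of \emph{ingressive} and \emph{egressive} morphisms, such that the pullback of a morphism of either kind along one of the other kind exists and is of its original kind. The $\infty$-category $A=\Aeff(D)$ has the objects of $D$. Its morphisms $X\to Z$ are the spans
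\[
X\twoheadleftarrow W\rightarrowtail Z
\]
with egressive left leg and ingressive right leg, and they compose by pullback \cite[\S5]{M1}, \cite[\S2]{HHLN}. A span is \emph{backward} if its right leg is invertible, and \emph{forward} if its left leg is. The backward morphisms form a wide subcategory $L\simeq(D^\dag)^\op$, and the forward ones form a copy of $D_\dag$.

A span $f$ is the composite $r\circ f^\flat$ of a backward morphism $f^\flat\colon X\to W$ and a forward morphism $r\colon W\to Z$. In fact the space of such composable pairs \emph{is} the space of spans: the pullback square that computes the composite consists of equivalences, so it carries no further data. Thus, if $B_Z$ denotes the space of forward morphisms with target $Z$, composition in $A$ is an equivalence
\begin{equation}\label{eq:span}
\colim_{(W\to Z)\in B_Z}\Map_L(X,W)\xrightarrow{\ \sim\ }\Map_A(X,Z).
\end{equation}
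Because it is given by composition, it is natural in $X\in L^\op$.
\end{rec}

\begin{lem}\label{lem:key}
For every object $X$, the functor $L_{X/}\to A_{X/}$ is fully faithful. It has the right adjoint $f\mapsto f^\flat$, with counit $r\colon f^\flat\to f$.
\end{lem}

\begin{proof}
Let $e\colon X\to Y$ be backward, and let $f=r\circ f^\flat$ as above. By \eqref{eq:span} and its naturality, the rows of the square
\[
\begin{tikzcd}
\Map_L(Y,W)\ar[r,"r_*"]\ar[d,"e^*"']&\Map_A(Y,Z)\ar[d,"e^*"]\\
\Map_L(X,W)\ar[r,"r_*"]&\Map_A(X,Z)
\end{tikzcd}
\]
exhibit the left column as the fiber of the right column over $r\in B_Z$. So the square is a pullback. Its vertical fibers over $f^\flat$ and $f$ give an equivalence
\[
r_*\colon\Map_{L_{X/}}(e,f^\flat)\xrightarrow{\ \sim\ }\Map_{A_{X/}}(e,f).
\]
This is the adjunction. If $f$ is backward we may take $r=\id$, which gives full faithfulness.
\end{proof}

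\begin{dfn}
Let $p\colon P\to S$ be an isofibration from an $\infty$-category to an ordinary category. For a morphism $f\colon X\to Z$ of $P$ and a factorization $p(f)=\beta\alpha$, let $\Fact_P(f;\alpha,\beta)$ be the fiber of
\[
(P_{X/})_{/f}\longrightarrow(S_{pX/})_{/pf}
\]
over that factorization. Its objects are the factorizations $X\to Y\to Z$ of $f$ that lift $(\alpha,\beta)$. One says that $p$ is \emph{flat} if all these $\infty$-categories are weakly contractible \cite[\S B.3]{HA}. A cartesian fibration is flat, since a cartesian lift of $\beta$ with target $Z$ provides a terminal object.
\end{dfn}

\begin{prp}\label{prp:transfer}
Let $L\subset A$ be as in \ref{rec:spans}, and let $p\colon A\to S$ be an isofibration to an ordinary category that inverts the forward morphisms.
\begin{enumerate}
\item A morphism of $L$ that is cocartesian for $p|L$ is cocartesian for $p$.
\item The functor $p$ is flat if and only if $p|L$ is flat.
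\item For every $\alpha\colon pX\to s$, the inclusion of the fiber of $L_{X/}$ over $\alpha$ into the fiber of $A_{X/}$ over $\alpha$ is initial.
\end{enumerate}
\end{prp}

\begin{proof}
Since $p$ is an isofibration, we may choose the factorizations $f=r\circ f^\flat$ so that $p(r)=\id$. The counits of Lm.~\ref{lem:key} then lie over identities, so the adjunction restricts to the fibers over $\alpha$. This proves (3).

A morphism $e\colon X\to Y$ is $p$-cocartesian exactly when
\[
\Map_{A_{X/}}(e,f)\longrightarrow\Map_{S_{pX/}}(pe,pf)
\]
is an equivalence for every $f\in A_{X/}$. If $e$ is backward, the lemma identifies this with the corresponding map for $L$ and $f^\flat$. This proves (1).

The lemma also identifies $\Fact_L(f^\flat;\alpha,\beta)$ with the full subcategory of $\Fact_A(f;\alpha,\beta)$ spanned by the objects $g\to f$ for which $g$ is backward. Its inclusion has a right adjoint, which sends $g\to f$ to $g^\flat\to g\to f$. The two $\infty$-categories are therefore weakly homotopy equivalent, which proves (2).
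\end{proof}

\section{The promonoidal Burnside $\infty$-category}

We now apply Pr.~\ref{prp:transfer} to spans of tuples. For the rest of the paper, $(C,C_\dag,C^\dag)$ is a left complete disjunctive triple, $A=\Aeff(C)$, and $L=(C^\dag)^\op$.

\begin{rec}\label{rec:disj}
A \emph{disjunctive triple} is an adequate triple with finite coproducts that behave as disjoint unions \cite[\S5]{M1}. We use only the following properties of a finite, possibly empty, coproduct $Y=\coprod_kY_k$ in such a triple.
\begin{enumerate}
\item The morphism $\varnothing\to Y$ and the inclusions $Y_k\to Y$ are ingressive and egressive.
\item If $U\to Y$ is egressive, then $\coprod_k(U\times_YY_k)\to U$ is an equivalence.
\item The inclusions, read forward and backward, exhibit $Y$ as the direct sum of the $Y_k$ in $A$. In particular $Y_k\times_YY_k\simeq Y_k$, so they are monomorphisms in $C$.
\end{enumerate}
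The triple is \emph{left complete} if $C_\dag\subset C^\dag$. It is \emph{cartesian} if, in addition, $C$ has finite products that distribute over finite coproducts, and a morphism into a finite product is egressive exactly when its components are.
\end{rec}

\begin{ntn}
Let $C_\times\to\Lambda^\op$ be the opposite of the cocartesian $\infty$-operad $(C^\op)^\sqcup$ of \cite[\S2.4.3]{HA}. Its objects are finite tuples of objects of $C$. A morphism $(Y_j)_{j\in J}\to(X_i)_{i\in I}$ consists of a partially defined map $\alpha\colon I\to J$ and morphisms $Y_{\alpha(i)}\to X_i$ for $i\in\alpha^{-1}(J)$. Following \cite{BGS}, call it \emph{egressive} if its components are egressive, and \emph{ingressive} if its components are ingressive and $\alpha$ is invertible.
\end{ntn}

\begin{lem}\label{lem:adequate}
These classes make $C_\times$ an adequate triple.
\end{lem}

\begin{proof}
Let $Y\to X$ be egressive over $\alpha\colon I\to J$, and let $V\to X$ be ingressive; we may assume that the latter lies over $\id_I$. For $j\in J$, start from $Y_j$ and pull back the morphisms $V_i\to X_i$ with $\alpha(i)=j$, one at a time. Each stage is ingressive over $Y_j$. By left completeness it is egressive over each of these $X_i$, so the next pullback exists. The last stage $W_j$ is the limit of the diagram
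\[
Y_j\longrightarrow X_i\longleftarrow V_i\qquad(i\in\alpha^{-1}(j)).
\]
It is ingressive over $Y_j$ and, again by left completeness, egressive over each of these $V_i$. By the description of morphisms in $C_\times$, the tuple $(W_j)_{j\in J}$ is the pullback $Y\times_XV$.
\end{proof}

\begin{ntn}
Regard $\Lambda^\op$ as an adequate triple in which all morphisms are egressive and only isomorphisms are ingressive. Passing to spans, we obtain
\[
p\colon A^\otimes:=\Aeff(C_\times)\longrightarrow\Aeff(\Lambda^\op)\simeq\Lambda,
\]
which we take to be an isofibration.\footnote{The model in \cite{BGS} is the strict pullback along $\Lambda\to\Aeff(\Lambda^\op)$. It is such an isofibration, and it is equivalent to $\Aeff(C_\times)$. Indeed, the isofibration $C_\times\to\Lambda^\op$ induces a Reedy fibration of complete Segal spaces of spans, hence an isofibration of their underlying quasicategories.} It inverts forward morphisms, and its fiber over a singleton is $A$. The backward morphisms of $A^\otimes$ form the $\infty$-operad $L^\otimes:=L^\sqcup$, in which the space of morphisms over $\alpha\colon I\to J$ is
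\begin{equation}\label{eq:L}
\Map^\alpha_{L^\otimes}(X,Y)\simeq\prod_{i\in\alpha^{-1}(J)}\Map_{C^\dag}(Y_{\alpha(i)},X_i).
\end{equation}
\end{ntn}

\begin{thm}\label{thm:promonoidal}
The functor $p\colon A^\otimes\to\Lambda$ is a flat $\infty$-operad. If the triple is cartesian, then $p$ is a cocartesian fibration.
\end{thm}

\begin{proof}
\emph{The operad axioms} \cite[Df.~2.1.1.10]{HA}. The $\infty$-operad $L^\otimes$ has the same objects as $A^\otimes$, and its inert morphisms are $p$-cocartesian by Pr.~\ref{prp:transfer}(1). Hence inert maps have cocartesian lifts, and every tuple of objects of $A$ is realized. It remains to see that, for $Z$ over $J$, the inert morphisms $Z\to Z_j$ over $\rho_j\colon J\to\{j\}$ induce an equivalence
\[
\Map^\alpha_{A^\otimes}(X,Z)\longrightarrow\prod_{j\in J}\Map^{\rho_j\alpha}_{A^\otimes}(X,Z_j).
\]
We have $B_Z\simeq\prod_jB_{Z_j}$. By the pullback computed in Lm.~\ref{lem:adequate}, a forward morphism $W\to Z$ followed by $Z\to Z_j$ is the inert morphism $W\to W_j$ followed by the forward morphism $W_j\to Z_j$. So \eqref{eq:span} exhibits the displayed map as the colimit, over $B_Z$, of the corresponding equivalences for $L^\otimes$.

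\emph{Flatness.} Given $\beta\colon J\to K$ and $Z$ over $K$, put $Y_j=Z_{\beta(j)}$ where $\beta$ is defined and $Y_j=\varnothing$ elsewhere. Identities define a morphism $Y\to Z$ of $L^\otimes$ over $\beta$. By \eqref{eq:L}, the induced map $\Map^\alpha_{L^\otimes}(X,Y)\to\Map^{\beta\alpha}_{L^\otimes}(X,Z)$ just omits some factors $\Map_{C^\dag}(\varnothing,X_i)$, and these are contractible. Thus $L^\otimes\to\Lambda$ is a cartesian fibration, and $p$ is flat by Pr.~\ref{prp:transfer}(2).

\emph{The cartesian case.} Here finite products in $C$ are also products in $C^\dag$. So $L$ has finite coproducts, and $L^\otimes\to\Lambda$ is a cocartesian fibration \cite[Rk.~2.4.3.4]{HA}. By Pr.~\ref{prp:transfer}(1), so is $p$.
\end{proof}

\section{Green functors and the envelope}

Suppose from now on that $C$ is small. Let $q\colon E^\otimes\to\Lambda$ be a symmetric monoidal $\infty$-category such that $E$ is presentable and the tensor product preserves colimits in each variable. A \emph{Mackey functor} is a functor $A\to E$ that preserves finite products. For additive $E$ this is the usual definition, but we will not need additivity. An \emph{$O$-Green functor} is a morphism of $\infty$-operads $O^\otimes\times_\Lambda A^\otimes\to E^\otimes$ whose restriction to $\{o\}\times A$ is a Mackey functor for every $o\in O$.

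Although $A$ may have no tensor product, tuples of its objects can always be concatenated. We will extend Mackey functors to tuples and convolve them there.

\begin{rec}\label{rec:standard}
We need three standard constructions.
\begin{enumerate}
\item \emph{The envelope} \cite[\S2.2.4]{HA}. An $\infty$-operad $P^\otimes$ is naturally a full suboperad of a symmetric monoidal $\infty$-category $\widetilde P^\otimes$. An object of $\widetilde P^\otimes$ over $J$ is a pair $(X,\alpha)$, with $X\in P^\otimes_I$ and $\alpha\colon I\to J$ active (everywhere defined). A morphism is a morphism of $P^\otimes$ together with a commutative square in $\Lambda$ extending its image, and $P^\otimes$ embeds by $X\mapsto(X,\id)$. The underlying $\infty$-category $\widetilde P$ consists of tuples and active morphisms, and the tensor product is concatenation $X*Y$.

\item \emph{Day convolution} \cite{Glasman}, \cite[\S2.2.6]{HA}. If $V$ is a small symmetric \emph{monoidal} $\infty$-category, then $\Fun(V,E)$ is presentably symmetric monoidal. Its tensor product is the left Kan extension of the external tensor product along that of $V$, and $\Alg_O(\Fun(V,E))$ is naturally the $\infty$-category of morphisms of $\infty$-operads $O^\otimes\times_\Lambda V^\otimes\to E^\otimes$.

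\item \emph{Localization}. Suppose that a reflective subcategory of a closed symmetric monoidal $\infty$-category is stable under all internal homs $[F,-]$. By adjunction, the morphisms inverted by the reflection are stable under all $F\otimes-$. The subcategory therefore spans a full suboperad that is symmetric monoidal, and the reflection is a symmetric monoidal functor \cite{Day}, \cite[Pr.~2.2.1.9]{HA}.
\end{enumerate}
\end{rec}

\begin{ntn}
Let $\cK\subset\Fun(\widetilde A,E)$ be the full subcategory of functors that are right Kan extended from $A$, and let $\cM\subset\cK$ consist of those that restrict to Mackey functors. Restriction gives equivalences
\[
\cK\simeq\Fun(A,E)\qquad\text{and}\qquad\cM\simeq\Mack(C;E).
\]
Both subcategories are reflective: the reflection onto $\cK$ is restriction to $A$, and $\cM$ consists of the objects of $\cK$ that are local for a small set of morphisms.

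Let $\cP$ be the $\infty$-category of presheaves of spaces on $C^\dag$. Extend the Yoneda embedding to $h\colon\widetilde L\to\cP^\op$ by setting $h(X)=\Map_{\widetilde L}(X,-)|L$. By \eqref{eq:L} we have $h(X)\simeq\prod_ih(X_i)$ in $\cP$. The empty tuple is initial in $\widetilde L$, so there are natural morphisms $X\to X*Y\leftarrow Y$, and they induce a natural equivalence
\begin{equation}\label{eq:h}
h(X*Y)\simeq h(X)\times h(Y).
\end{equation}
By a \emph{sum map} we mean a morphism $\coprod_kh(Y_k)\to h(\coprod_kY_k)$ of $\cP$ attached to a finite coproduct in $C$.
\end{ntn}

\begin{lem}\label{lem:recognize}
A functor $G\colon\widetilde A\to E$ lies in $\cK$ if and only if $G|\widetilde L\simeq\Phi\circ h$ for a limit-preserving functor $\Phi\colon\cP^\op\to E$. In that case, it lies in $\cM$ if and only if $\Phi$ inverts the sum maps.
\end{lem}

\begin{proof}
For a tuple $X$, the inclusion $L\times_{\widetilde L}\widetilde L_{X/}\to A\times_{\widetilde A}\widetilde A_{X/}$ is initial, by Pr.~\ref{prp:transfer}(3) for the active map to a singleton. So $G\in\cK$ if and only if $G|\widetilde L$ is right Kan extended from $L$. By the limit formula, the right Kan extension of $F\colon L\to E$ is $\Phi\circ h$, where $\Phi$ is the unique limit-preserving extension of $F$ to $\cP^\op$ \cite[Th.~5.1.5.6]{HTT}. This proves the first claim. The second holds because the projections of a finite product in $A$ are the summand inclusions read backward, by \ref{rec:disj}(3).
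\end{proof}

\begin{prp}\label{prp:ideal}
Both $\cK$ and $\cM$ are stable under the internal homs $[F,-]$ of the Day convolution on $\Fun(\widetilde A,E)$.
\end{prp}

\begin{proof}
Both are closed under limits. So we may assume that $F=\Map_{\widetilde A}(X,-)\otimes e$ with $X\in\widetilde A$ and $e\in E$, since these functors generate under colimits. Convolution with $F$ is then $e\otimes-$ followed by left Kan extension along $X*-$, whence
\[
[F,G]\simeq[e,G(X*-)].
\]
If $G|\widetilde L\simeq\Phi\circ h$ as in Lm.~\ref{lem:recognize}, then \eqref{eq:h} gives $[F,G]|\widetilde L\simeq\Phi'\circ h$, where
\[
\Phi'(T)=[e,\Phi(h(X)\times T)].
\]
Colimits in $\cP$ are universal, so $\Phi'$ preserves limits. This settles the case of $\cK$.

Now suppose that $\Phi$ inverts sum maps, and let $u\colon\coprod_kh(Y_k)\to h(Y)$ be one. We must show that $\Phi$ inverts $h(X)\times u$. Writing its target as a colimit of representables, we see that $h(X)\times u$ is a colimit of base changes of $u$ along morphisms $h(U)\to h(Y)$ with $U\in C$. It is enough to show that these base changes are sum maps.

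Here $U\to Y$ is egressive. Put $U_k=U\times_YY_k$, so that $U\simeq\coprod_kU_k$ by \ref{rec:disj}(2). The square defining $U_k$ lies in $C^\dag$, and it is a pullback there as well. Indeed, a morphism $V\to U_k$ is the base change of the composite $V\to U$ along the ingressive monomorphism $U_k\to U$, so it is egressive whenever that composite is. The base change of $u$ is therefore the sum map $\coprod_kh(U_k)\to h(U)$.
\end{proof}

By \ref{rec:standard}(3), $\cK$ and $\cM$ are now symmetric monoidal. We have not yet used flatness; its role is to identify the algebras.

\begin{prp}\label{prp:algebras}
For every $\infty$-operad $O^\otimes$, restriction is an equivalence from $\Alg_O(\cK)$ to the $\infty$-category of morphisms of $\infty$-operads $O^\otimes\times_\Lambda A^\otimes\to E^\otimes$.
\end{prp}

\begin{proof}
Consider the full inclusion
\[
P^\otimes:=O^\otimes\times_\Lambda A^\otimes\ \subset\ Q^\otimes:=O^\otimes\times_\Lambda\widetilde A^\otimes,
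\]
whose fiber over $J$ is $P^J\subset Q^J$. For a functor $G\colon Q^\otimes\to E^\otimes$ over $\Lambda$, write $G_J\colon Q^J\to E^J$ for its fiber over $J$, and $G_1$ for its fiber over a singleton. By \ref{rec:standard}(2), $\Alg_O(\cK)$ consists of the morphisms of $\infty$-operads $G$ such that $G_1$ is right Kan extended from $P=O\times A$. We show that these are the $q$-right Kan extensions of the morphisms of $\infty$-operads $P^\otimes\to E^\otimes$.

Let $y=(o,X,\alpha)$ be an object of $Q^\otimes$ over $J$. We claim that the inclusion of comma $\infty$-categories
\begin{equation}\label{eq:comma}
(y\downarrow P^J)\longrightarrow(y\downarrow P^\otimes),
\end{equation}
formed in $Q^J$ and $Q^\otimes$ respectively, is initial. An object of the target is a morphism $(g,f)\colon y\to(o',Z)$ over some $\beta\colon J\to K$, and the $\infty$-category that has to be weakly contractible is
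\[
\Fact_{O^\otimes}(g;\id_J,\beta)\times\Fact_{A^\otimes}(f;\alpha,\beta).
\]
The first factor has an initial object, and the second is weakly contractible by Th.~\ref{thm:promonoidal}. This proves the claim. The empty tuple gives a terminal object of the target of \eqref{eq:comma}, so we also learn that $(y\downarrow P^J)$ is weakly contractible.

Since $q$ is a cocartesian fibration, a cone in the fiber $E^J$ is a $q$-limit if and only if it is a limit in $E^J$ (dual of \cite[Cor.~4.3.1.16]{HTT}). In view of \eqref{eq:comma}, every functor $P^\otimes\to E^\otimes$ over $\Lambda$ therefore has a $q$-right Kan extension to $Q^\otimes$, and $G$ is such an extension if and only if each $G_J$ is right Kan extended from $P^J$.

Suppose now that $G|P^\otimes$ is a morphism of $\infty$-operads and that $G_1$ is right Kan extended from $P$. Applying $G$ to the inert morphisms over $\rho_j$ gives natural transformations
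\[
\theta_{J,j}\colon\pr_j\circ G_J\longrightarrow G_1\circ\pr_j\qquad(j\in J).
\]
They are invertible on $P^J$, and $G$ is a morphism of $\infty$-operads if and only if they are all invertible \cite[Rk.~2.1.2.9]{HA}. The target of $\theta_{J,j}$ is right Kan extended from $P^J$, because $(y\downarrow P^J)\simeq\prod_k(y_k\downarrow P)$ has weakly contractible factors, so that its projections are initial. Hence $\theta_{J,j}$ is invertible if and only if its source is right Kan extended from $P^J$. Thus $G$ is a morphism of $\infty$-operads if and only if it is a $q$-right Kan extension.

The proposition now follows from the uniqueness of relative Kan extensions: restriction is an equivalence from the $q$-right Kan extensions to the functors that admit one \cite[Pr.~4.3.2.15]{HTT}.
\end{proof}

\begin{thm}\label{thm:green}
The $\infty$-category $\Fun(A,E)$ is presentably symmetric monoidal, with
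\[
\Bigl(\bigotimes_{i\in I}F_i\Bigr)(Z)\simeq\int^{X\in A^I}\Map^{\mathrm{act}}_{A^\otimes}(X,Z)\otimes\bigotimes_{i\in I}F_i(X_i).
\]
The subcategory $\Mack(C;E)$ is a symmetric monoidal localization of it, and
\[
\Alg_O(\Mack(C;E))\simeq\Green_O(C;E),
\]
naturally in the $\infty$-operad $O^\otimes$.
\end{thm}

\begin{proof}
By Pr.~\ref{prp:ideal} and \ref{rec:standard}(3), $\cM\subset\cK$ are symmetric monoidal localizations of $\Fun(\widetilde A,E)$, so the smaller is a symmetric monoidal localization of the larger. The equivalence of Pr.~\ref{prp:algebras} is natural in $O^\otimes$, and by definition it matches the algebras in $\cM$ with the Green functors.

For the formula, let $\iota\colon A\to\widetilde A$ be the inclusion. The reflection $\iota^*$ is symmetric monoidal, and $F_i\simeq\iota^*\iota_!F_i$. So $\bigotimes_iF_i$ is the restriction of the Day convolution of the $\iota_!F_i$. That convolution is the left Kan extension of $X\mapsto\bigotimes_iF_i(X_i)$ along $A^I\to\widetilde A$, and the coend is its value at $Z$.
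\end{proof}

This completes the proof of the theorem in the Summary. By the Yoneda lemma, the natural description of algebras determines the $\infty$-operad $\Mack(C;E)^\otimes$, so it agrees with that of \cite{BGS}. We can also read off the unit.

\begin{cor}
If the triple is cartesian, the unit for spectral Mackey functors is the Burnside Mackey functor $\mathbf S$, which corepresents $F\mapsto\Omega^\infty F(1)$. Any commutative Green functor whose underlying Mackey functor is equivalent to $\mathbf S$ is initial.
\end{cor}

\begin{proof}
Taking $I=\varnothing$ shows that the unit is the reflection of $\Sigma^\infty_+\Map_A(1,-)$, which has the stated universal property. For a commutative algebra with underlying object $\mathbf S$, the multiplication gives a left inverse to the unit map in the commutative monoid $\pi_0\Map(\mathbf S,\mathbf S)$. So the unit map is an equivalence.
\end{proof}

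This is the fact by which \cite[\S10]{BGS} promotes Barwick's additive computation \cite[Th.~13.12]{M1} to the equivariant Barratt--Priddy--Quillen theorem for Green functors. We have not revisited the $K$-theoretic constructions in that application.

\section{An epilogue on earlier proofs}

The theorem and the definition of $A^\otimes$ are due to Barwick, Glasman, and Shah. So is the idea of contracting an $\infty$-category of factorizations by coreflecting it onto a subcategory with a terminal object, and if one unwinds our proof of flatness, one recovers their subcategory and their terminal object. In \cite[\S2]{BGS} the coreflection is assembled simplex by simplex on twisted arrow categories. Terminality is then verified among spans, through a series of homotopy pullbacks that rests on an auxiliary Quillen adjunction. Here the coreflection is Lm.~\ref{lem:key}, and the terminal object is a cartesian lift in $L^\otimes$.

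The same lemma replaces two further ingredients of their proof: Barwick's omnibus theorem \cite[Th.~12.2]{M1}, which supplied the inert lifts, and the theorem that a flat, locally cocartesian fibration is cocartesian. For Mackey functors, they adapt Glasman's construction to promonoidal sources and then check compatibility with the reflection. In Pr.~\ref{prp:ideal} both structures come at once from the ordinary convolution.

Parts of the theorem have been treated since. When $C$ has products, one can obtain a symmetric monoidal structure on spans from the fact that $\Aeff$ preserves products of triples. When all morphisms are egressive, Heyer and Mann \cite[\S2.3]{HM} construct the $\infty$-operad without assuming products. Promonoidal convolution is developed by Hinich \cite[\S2.8]{Hinich}, Shah \cite{Shah}, and Linskens, Nardin, and Pol \cite[\S3]{LNP}; the last of these also observe that cocartesian $\infty$-operads are flat over the active morphisms. To apply those theories to $A^\otimes$, one must still prove flatness and compatibility with the reflection.

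Our tools have precedents as well. Lm.~\ref{lem:key} is a form of the factorization system on spans established by Haugseng, Hebestreit, Linskens, and Nuiten \cite[Pr.~4.9]{HHLN}. Bachmann and Hoyois \cite[App.~C]{BH} study extensions of functors on spans by means of right Kan extensions on the backward morphisms, and they point out that relative Kan extensions can be used for this. Localizing a Day convolution to the functors on a full subcategory that is not monoidal goes back to the reflection theorem of Day \cite{Day}, and Krannich and Kupers use it for $\infty$-categories \cite[\S3]{KK}. What we have added is the reduction of the whole theorem to $L^\otimes$, by way of Prs.~\ref{prp:transfer}, \ref{prp:ideal}, and \ref{prp:algebras}.

\end{document}
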